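# Extremal statistics along LQG geodesics: a short proof by sprinkling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatia and Kavvadias proved that the dimension, the thick-point dimensions, the Hölder exponents and the extreme thicknesses take deterministic values on all interior segments of all Liouville quantum gravity geodesics. Their proof rests on their strong confluence theorem, on the construction behind it, and on an earlier zero-one law. We give a short proof that uses none of these. It consists of one deterministic modification of the metric in an annulus and one application of Chebyshev's inequality to independent coin flips. Strong confluence and the earlier zero-one law follow as by-products.

## 1. Introduction

Fix $\gamma\in(0,2)$. Let $h$ be a whole-plane Gaussian free field (GFF) and $D_h$ its $\gamma$-Liouville quantum gravity (LQG) metric. Geodesics are non-constant and have unit speed unless we say otherwise. An *interior segment* of a geodesic $P:[0,T]\to\mathbb C$ is a restriction $P|_{[s,t]}$ with $0<s<t<T$.

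We recall the quantities studied in [BK26]. Let $\sigma$ be a geodesic.

- For $\alpha\ge0$, $\mathcal T_h^\alpha$ is the set of $z$ whose circle averages satisfy $\liminf_{\varepsilon\to0}h_\varepsilon(z)/\log\varepsilon^{-1}=\alpha$. For $\alpha<0$, $\mathcal T_h^\alpha=\mathcal T_{-h}^{-\alpha}$.
- $\alpha_{\max}(\sigma)$ and $\alpha_{\min}(\sigma)$ are the supremum and infimum of those $\alpha\in[-2,2]$ for which $\mathcal T_h^\alpha$ contains a point of $\sigma$ other than an endpoint.
- $\widetilde\chi(\sigma)$ is the supremum of those $a$ for which $|\sigma(s)-\sigma(t)|/|s-t|^a$ is bounded above. $\widetilde\chi'(\sigma)$ is the infimum of those $a$ for which this ratio is bounded away from zero. Their limits along interior segments increasing to $\sigma$ are $\chi(\sigma)$ and $\chi'(\sigma)$.

**Theorem 1** ([BK26, Theorem 1]). *Fix $\alpha\in[-2,2]$. There are seven deterministic constants such that almost surely, for every interior segment $\sigma$ of every $D_h$-geodesic, the quantities*
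$$\dim_{\rm Euc}\sigma,\quad \dim_{\rm Euc}(\sigma\cap\mathcal T_h^\alpha),\quad \dim_{\rm LQG}(\sigma\cap\mathcal T_h^\alpha),\quad \chi(\sigma),\quad\chi'(\sigma),\quad\alpha_{\max}(\sigma),\quad\alpha_{\min}(\sigma)$$
*are equal to these constants.*

### Previous work

Gwynne, Pfeffer and Sheffield [GPS22, Theorem 1.8 and Remark 1.12] obtained the dimension statements for whole geodesics started at a fixed point. The only earlier proof of Theorem 1 that I know is that of [BK26]. It quotes three substantial results:

1. the zero-one law of [GPS22], with an extension to the last four quantities;
2. strong confluence, and uniqueness of interior segments [BK25, Theorem 2 and Proposition 5];
3. the fact that geodesics pass through many $\mathscr X$-shaped configurations with prescribed properties [BK25, Propositions 23 and 35, Remarks 24 and 36].

The last two rest in turn on the theorem on independence along a geodesic from [GM21, Section 4], a quantitative tube construction with many parameters, and the finiteness of geodesic networks [Gw21].

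### What is new

The proof below uses none of the results just listed. Its inputs are the standard facts in Section 2.

It treats all seven quantities at once. Let $F(\sigma)=F(\sigma,g)\in[-\infty,\infty]$ be a universally measurable function of a field $g$ and a $D_g$-geodesic $\sigma$. Call $F$ a *local statistic* if it has the following properties.

- **(F1)** $F(\sigma)\le F(\sigma')$ whenever $\sigma$ is a segment of $\sigma'$.
- **(F2)** $F$ depends only on $\sigma$, up to affine changes of time, and on $g$ in an arbitrarily small neighbourhood of $\sigma$, up to an additive constant.
- **(F3)** $F$ is unchanged when $\sigma$ and $g$ are both transported by a map $x\mapsto z+rx$ with $r>0$.

**Theorem 2.** *For every local statistic $F$ there is a deterministic $c_F$ such that almost surely $F(\sigma)=c_F$ for every interior segment $\sigma$ of every $D_h$-geodesic.*

The three dimensions and $-\chi,\ \chi',\ \alpha_{\max},\ -\alpha_{\min}$ satisfy (F1)–(F3) by their definitions. (Note that $\dim_{\rm LQG}(\sigma\cap\mathcal T_h^\alpha)$ is the dimension of the time set $\sigma^{-1}(\mathcal T_h^\alpha)$.) In each case the sets $\{F>c\}$ are analytic; for the dimensions this follows from Frostman's lemma. So Theorem 2 implies Theorem 1.

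### The idea

Suppose that a piece of geodesic with $F>c$ occurs with positive probability. Then small copies of it occur everywhere, and they persist when the endpoints are moved. We call them *gates*. By adding a smooth function to $h$, we can turn a disc into a *hub*: it can be crossed almost for free, but only through a gate.

We then write $h=\hat h+\text{hubs}$, where, given $\hat h$, the hubs are switched on by independent coin flips. A geodesic that uses no gate gains nothing from the hubs, so an equally good path can be chosen by looking at $\hat h$ alone. But a path chosen in this way runs into many hubs and can be shortened, which is a contradiction.

The argument only compares lengths. We never track how a long geodesic moves when the field is resampled, and exceptional geodesics need no separate treatment.

Several ingredients have precedents. Forcing geodesics through a pattern by a local modification goes back to van den Berg and Kesten [vdBK93]; see also [Ja22]. Bump functions are used to steer LQG geodesics in [GM21, DG23, BK25]. Our gates play the role of the $\mathscr X$'s of [MQ20b, BK25, BK26]. The perturbation in Lemma 6(a) is the standard one for uniqueness of geodesics, as in [MQ20a]. The final upper bound, by covering with rational geodesics, is as in [BK26].

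## 2. Standard inputs

We write $B_r(z)$ for an open Euclidean disc, $B_r=B_r(0)$, and $L_g$ for $D_g$-length. We set $r_k=32^{-k}$ for $k\geq1$. An event is *local to* an open set $U$ if it is almost surely determined by $h|_U$ modulo additive constants.

**(I1) The metric** [DDDF20, GM21]. Almost surely $D_h$ is a length metric inducing the Euclidean topology. For fixed open $U$, the lengths of paths in $U$ are determined by $h|_U$. There is $\xi=\xi(\gamma)>0$ such that $dL_{h+f}=e^{\xi f}\,dL_h$ simultaneously for all continuous $f$. The law of $(h,D_h)$ is invariant under translations and dilations, up to adding a constant to $h$ and multiplying $D_h$ by a constant.

Closed $D_h$-bounded sets are compact [DFGPS20, Lemma 3.8]. There is $\beta>0$ such that almost surely, for each $R$ and all small $r$, every disc of radius $4r$ in $B_R$ has $D_h$-diameter at most $r^\beta$ [DFGPS20, Theorem 1.7].

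**(I2) Uniqueness for fixed endpoints** [MQ20a, Theorem 1.2]. For fixed $u\ne v$ there is almost surely a unique geodesic $\Gamma_{u,v}$ from $u$ to $v$. We call it *rational* if $u,v\in\mathbb Q^2$.

**(I3) Confluence near a fixed point** [GPS22, Theorem 1.2]. Fix $u$. Almost surely, each neighbourhood $U$ of $u$ contains a neighbourhood $U'$ of $u$, and a point that lies on every geodesic from $U'$ to $\mathbb C\setminus U$.

**(I4) Independence across annuli** [GM20, Lemma 3.1]. Fix $x$, and let $E_k$ be an event local to $\{y:r_k/4<|y-x|<5r_k\}$ for each $k$.

- (a) If $\inf_k\mathbb P(E_k)>0$, then almost surely infinitely many $E_k$ occur.
- (b) There are universal constants $p_*<1$ and $C_*$ such that, if $\inf_k\mathbb P(E_k)\ge p_*$, then for each $K$ the probability that fewer than half of $E_1,\dots,E_K$ occur is at most $C_*e^{-7K}$.

**(I5) The Cameron–Martin formula.** For $f\in C_c^\infty(\mathbb C)$ put $\mathcal R_f(g)=\exp\big((g,f)_\nabla-\frac12(f,f)_\nabla\big)$, where $(\cdot,\cdot)_\nabla$ is the Dirichlet inner product. Normalise $h$ to have average zero on a circle disjoint from $\operatorname{supp}f$. Then, for measurable $\Phi\ge0$,
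$$\mathbb E[\Phi(h-f)\,\mathcal R_f(h)]=\mathbb E[\Phi(h)].$$
None of our conclusions depends on the normalisation.

By (I1) and the Arzelà–Ascoli theorem, if the geodesic from $x$ to $y$ is unique, then geodesics whose endpoints tend to $x$ and $y$ converge to it uniformly. We call this *continuity of unique geodesics*.

## 3. Gates

Fix a local statistic $F$ and define
$$c_F=\operatorname{ess\,sup}\ \sup\{F(\sigma):\sigma\text{ is an interior segment of a rational geodesic}\}.\tag{1}$$
By (F1), the inner supremum can be taken over countably many segments. In Sections 3–5 we fix a real number $c<c_F$ and call a geodesic $\sigma$ *good* if $F(\sigma)>c$.

A pair $(x,y)\in\mathbb C^2$ is *locked* if there are a good geodesic $\sigma$ and a neighbourhood $\mathcal N$ of $(x,y)$ such that every geodesic whose pair of endpoints lies in $\mathcal N$ contains $\sigma$. The main step is the following.

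**Proposition 3.** *Almost surely, every geodesic contains two points that form a locked pair.*

There is no difficulty with measurability. For rational discs $U,U'$, the common part of all geodesics from $U$ to $U'$ is connected, by (I2). The locked pairs form the union of those $U\times U'$ for which this common part is good. So $F$ is evaluated on only countably many random segments. Beyond this, the events below involve a single quantifier over paths, and are measurable in the completed probability space.

A *gate* is a geodesic that is the only geodesic between its endpoints and contains a locked pair of interior points. A gate remains a gate when it is slightly shortened at either end.

**Lemma 4.** *Almost surely, every non-empty open set contains a gate.*

*Proof.* We first show that a rational geodesic $\Gamma_{u,v}$ with a good interior segment $\sigma$ is a gate. Apply (I3) to small disjoint metric balls around $u$ and $v$. It gives two points of $\Gamma_{u,v}$, one on each side of $\sigma$, that lie on every geodesic from near $u$ to near $v$. By (I2) the geodesic between these two points is unique, so all these geodesics contain $\sigma$. Hence all pairs near $(u,v)$ are locked.

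Since $c<c_F$, there are an integer $R$ and rational $u,v\in B_R$ such that the following event has positive probability: $\Gamma_{u,v}$ has a good interior segment, and $D_h(u,v)<D_h(u,\partial B_R)$. This event is local to $B_R$ and produces a gate in $B_R$. For $x\in\mathbb Q^2$, transport it to each of the discs $B_{r_k}(x+2r_k)$. By (I4a), almost surely infinitely many of these discs contain a gate. ∎

## 4. Turning a disc into a hub

Put
$$A=\{2<|x|<3\},\qquad C=\{|x|=3\},\qquad W=\{1<|x|<4\},\qquad\kappa=\tfrac1{1600}.$$
For $f\in C_c^\infty(A)$, say that a field $g$ has an *$f$-hub* if:

- **(H1)** $D_g(x,y)<\kappa\,D_g(\overline A,\partial W)$ for all $x,y\in C$;
- **(H2)** every $D_g$-geodesic that has both endpoints on $C$ and meets $\{f<0\}$ contains a pair that is locked for $g$.

This event is local to $W$. Indeed, (H1) can be checked using paths in $W$. It confines to $W$ the geodesics in (H2), and also all geodesics between points sufficiently near one of them.

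**Lemma 5.** *There is a deterministic sequence $f^1,f^2,\ldots\in C_c^\infty(A)$ such that almost surely $h+f^j$ has an $f^j$-hub for some $j$.*

*Proof.* Fix a countable family of *cutoffs* in $C_c^\infty(A)$, with values in $[0,1]$, with this property: for each compact subset of an open set $U\subset A$, some cutoff equals $1$ on that subset and is supported in $U$. Let $(f^j)$ list the functions $n\psi-N\phi$, where $\phi,\psi$ are cutoffs and $n,N\in\mathbb N$.

The rest of the proof is deterministic. We build a network of roads with a gate on each entrance road, make the roads cheap, and make the land between them expensive. Write $D=D_h$ and $\delta=\kappa D(\overline A,\partial W)/6$. Adding to $h$ a function supported in $A$ does not change $D(\overline A,\partial W)$.

**Step 1: entrances.** Choose $\rho\in(2,3)$ so that $d(x):=D(x,\overline B_\rho)$ is less than $\delta$ on $C$. Put
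$$s=\tfrac12\min_Cd,\qquad O=\{d\ge s\},\qquad\Omega=\{d<s\}\setminus\overline B_2.$$
Then $\Omega$ is a connected open subset of $A$, and $C$ lies in the interior of $O$.

Take a finite $s$-net of $C$ for the metric $D$. From each of its points follow a shortest path to $\overline B_\rho$. Along this path $d$ decreases at unit speed, so the path stays in $O$ until $d=s$ and lies in $\Omega$ afterwards. Let $x_i$ be the finitely many distinct points at which these paths leave $O$. Then
$$\text{each point of $C$ is joined to some $x_i$ by a path in $O$ of length less than }2\delta.\tag{2}$$
Short continuations of these paths give disjoint *stubs*, one for each $i$, starting at $x_i$ and otherwise lying in $\Omega\setminus\overline B_\rho$.

**Step 2: roads.** We use two elementary facts.

- Any two points of a connected open set are joined in it by an arc of finite $D$-length. To see this, concatenate short geodesics and erase loops.
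- $\Omega$ remains connected if we remove finitely many disjoint arcs, each lying in $\Omega$ except for at most one endpoint. Since an arc does not separate the sphere, this follows by induction from Janiszewski's theorem [Po92, Section 1.1]: if two compact sets have connected or empty intersection and neither separates two given points, then their union does not.

By Lemma 4, choose disjoint gates $G_i\subset B_\rho\setminus\overline B_2$. For each $i$ in turn, attach $G_i$ to the $i$th stub as follows. Slightly shorten the stub at its free end and $G_i$ at its start. Join the two removed endpoints by an arc of finite length in $\Omega$ that avoids the two shortened arcs and all the other arcs. Keep the part of this connector from its last visit to the original stub until its next visit to the original $G_i$, and discard the loose ends. This produces disjoint arcs, of which the $i$th starts at $x_i$ and ends with a gate.

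Now slightly shorten each of these arcs at its free end, and call the result $\pi_i$. Join the removed endpoints to a common point by arcs of finite length in $\Omega\setminus\bigcup_i\pi_i$. Let $Y$ be the union of these connectors and the unshortened arcs. Then:

- $Y$ is a connected finite union of arcs of finite length, and lies in $\Omega$ apart from the points $x_i$;
- $\pi_i$ starts at $x_i$ and ends with a gate, again called $G_i$, running from a point $a_i$ to a point $b_i$;
- $\pi_i$ meets the closure of $Y\setminus\pi_i$ only at $b_i$.

Let $(u_i,v_i)$ be a locked pair of interior points of $G_i$. Let $V_i\subset\Omega$ be a compact neighbourhood of the part of $G_i$ between $u_i$ and $v_i$. Take the $V_i$ so small that they are disjoint and $V_i\cap Y\subset G_i\setminus\{a_i,b_i\}$. Define the closed set
$$Z=O\cup Y\cup\bigcup_iV_i.$$
It has the following property:
$$\text{a simple path in $Z$ from $O$ to $O$ that meets $\Omega$ visits both $a_i$ and $b_i$ for some $i$.}\tag{3}$$
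Indeed, an excursion of the path into $\Omega$ runs in $Y\cup\bigcup_lV_l$ from some $x_i$ to some $x_j\neq x_i$. In that set, each of $a_i$ and $b_i$ separates $x_i$ from $x_j$.

**Step 3: the function.** Choose a cutoff $\phi$, supported in $\Omega$, that equals $1$ on every $G_i\cup V_i$, and on all of $Y$ except initial pieces of the $\pi_i$ of total length less than $\delta$. Fix $N$ so large that any two of the $x_i$ are joined in $Y$ by a path of length less than $2\delta$ for the metric $D^*:=D_{h-N\phi}$.

Choose cutoffs $\psi_n$, supported in $\Omega\setminus Z$, that are eventually equal to $1$ on each compact subset of $\Omega\setminus Z$. Put
$$f_n=n\psi_n-N\phi,\qquad D_n=D_{h+f_n}.$$
Then $D_n\ge D^*$, and a path in $Z$ has the same length in both metrics. By (2), any two points of $C$ are at $D_n$-distance less than $6\delta$. So $h+f_n$ satisfies (H1) for every $n$.

**Step 4: (H2) holds for large $n$.** Suppose not. Then for infinitely many $n$ there is a $D_n$-geodesic $Q_n$, with endpoints on $C$, that meets $\operatorname{supp}\phi$ and contains no pair locked for $h+f_n$. Parametrise $Q_n$ by $[0,1]$ at constant $D_n$-speed $\lambda_n<6\delta$. Along a subsequence, $\lambda_n\to\lambda$ and $Q_n$ converges uniformly to a path $Q$ that is $\lambda$-Lipschitz for $D^*$. The path $Q$ meets both $C$ and $\operatorname{supp}\phi\subset\Omega$, so $\lambda>0$.

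*The path $Q$ lies in $Z$.* If it visited $\Omega\setminus Z$, then $Q_n$ would cross a fixed small annulus on which $f_n\ge n-N$, forcing $\lambda_n\to\infty$. So $Q$ lies in the union of the disjoint closed sets $Z$ and $\overline B_2$, and it starts in $Z$.

*The path $Q$ is $D^*$-shortest in $Z$.* The endpoints of $Q$ are interior points of $O$. So any path in $Z$ joining them extends, within $Z$ and at cost $o(1)$, to a path joining the endpoints of $Q_n$. Its $D^*$-length is therefore at least $\lambda$. Also $Q$ is injective: if $Q(t)=Q(t')$ with $t<t'$, deleting $[t,t']$ would leave a path of length less than $\lambda$.

By (3), $Q$ visits $a_i$ and $b_i$ for some $i$. We now use twice an immediate consequence of $dL_{h+f}=e^{\xi f}dL_h$:

> $(\ast)$ If $f$ equals its global minimum along a $D$-geodesic, then any path with the same endpoints and no greater $D_{h+f}$-length is also a $D$-geodesic, up to parametrisation.

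Apply $(\ast)$ to $-N\phi$ and $G_i\subset Z$. As $G_i$ is the only $D$-geodesic between its endpoints, $Q$ contains $G_i$. In particular $Q$ visits $u_i$ and $v_i$.

The pair $(u_i,v_i)$ is locked. Together with continuity of unique geodesics, this gives an open neighbourhood $\mathcal N$ of $(u_i,v_i)$ and a good $\sigma$ such that all $D$-geodesics with endpoints in $\mathcal N$ contain $\sigma$ and lie in the interior of $V_i$. On $V_i$ we have $f_n=-N=\min f_n$. By $(\ast)$, all $D_n$-geodesics with endpoints in $\mathcal N$ contain $\sigma$. By (F2), $\sigma$ is still good for $h+f_n$.

So every pair in $\mathcal N$ is locked for $h+f_n$. For large $n$ in the subsequence, $Q_n$ contains such a pair, a contradiction. ∎

## 5. Sprinkling: proof of Proposition 3

It suffices to treat geodesics contained in $B_R$, for a fixed integer $R$. Normalise $h$ to have average zero on $\partial B_{R+2}$.

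A *site of scale $r$* is a point $z\in r\mathbb Z^2$. We write $A_z,C_z,W_z,f_z^j$ for the objects of Section 4 transported by $x\mapsto z+rx$, leaving $r$ implicit, and define hubs at $z$ accordingly. For an integer $m$ and a field $g$, let $J_z(g)$ be the least $j\le m$ such that
$$g+f_z^j\text{ has an }f_z^j\text{-hub}\qquad\text{and}\qquad\mathcal R_{f_z^j}(g+f_z^j)\le m.\tag{4}$$
If there is no such $j$, put $J_z(g)=0$. Call $z$ *ready for $g$* if $J_z(g)\neq0$.

The variable $J_z(h)$ is local to $W_z$, and its law does not depend on $z$ or $r$. By Lemma 5 we can fix $m$ so that $\mathbb P(J_z(h)\ne0)\ge p_*$. Put $q=1/(2m^2)$.

A *grid of scale $r=r_k$* is the intersection of $B_{R+1}$ with one of the $64$ cosets of $8r\mathbb Z^2$ in $r\mathbb Z^2$. The discs $B_{4r}(z)$ centred on a grid $S$ are disjoint. Let $H_S$ be the union of the discs $B_{3r}(z)$ over the sites $z\in S$ that are ready for $h$.

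### Step 1: geodesics spend time near ready sites

*Almost surely, every geodesic $P:[0,T]\to B_R$ spends time at least $T/200$ in $H_S$ for infinitely many grids $S$.*

For a point $x$, let $E_k$ be the event that the site of scale $r_k$ nearest to $x$ is ready for $h$, with ties broken by a fixed rule. This site is within $r_k/\sqrt2$ of $x$, so (I4b) applies. Take a union bound over the $O(32^{2K})$ points $x\in r_K\mathbb Z^2\cap B_{R+1}$, and note that $32^2<e^7$.

Each point of $B_R$ is within $r_K$ of such an $x$. So by the Borel–Cantelli lemma, the following holds almost surely for all large $K$: every point of $B_R$ is within $2r_k$ of a ready site of scale $r_k$, for at least half of the $k\le K$.

Integrate this along $P$. For infinitely many $k$, the geodesic spends time at least $T/3$ within $2r_k$ of ready sites of scale $r_k$. One of the $64$ grids of that scale accounts for at least $T/192$.

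### Step 2: the hubs as independent coin flips

Fix a grid $S$. Given $h$, draw independent labels $\omega_z\in\{0,\dots,m\}$, $z\in S$, with
$$\mathbb P(\omega_z=j\mid h)=q\,\mathcal R_{f_z^j}(h)\,\mathbf 1\{J_z(h-f_z^j)=j\},\qquad1\le j\le m.$$
By (4), each of these probabilities is at most $qm$. So $\nu_z(h):=\mathbb P(\omega_z=0\mid h)$ lies in $[\frac12,1]$. It is local to $W_z$. Call $z$ *on* if $\omega_z\ne0$, and put
$$\hat h=h-\sum_{z\text{ on}}f_z^{\omega_z}.$$
This coupling has three properties.

- **(a)** If $z$ is on, then $h$ has an $f_z^{\omega_z}$-hub.
- **(b)** Every site of $S$ that is ready for $h$ is ready for $\hat h$.
- **(c)** Given $\hat h$, the sites are on independently, with probabilities $p_z\le2q$. If $z$ is ready for $\hat h$, then $p_z\ge q/2$.

Property (a) holds by definition. For (b), locality gives $J_z(\hat h)=\omega_z$ if $z$ is on, and $J_z(\hat h)=J_z(h)$ otherwise.

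For (c), put $w_z(0,g)=\nu_z(g)$ and $w_z(j,g)=q\mathbf 1\{J_z(g)=j\}$ for $j\ge1$. Fix labels $(j_z)$ and let $f=\sum_{j_z\ne0}f_z^{j_z}$. Since the sets $W_z$ are disjoint,
$$\mathbb P(\omega=(j_z)\mid h)=\mathcal R_f(h)\prod_zw_z(j_z,h-f).$$
By (I5), for every measurable $\Phi\ge0$,
$$\mathbb E\big[\Phi(\hat h);\,\omega=(j_z)\big]=\mathbb E\Big[\Phi(h)\prod_zw_z(j_z,h)\Big].$$
So given $\hat h$ the labels are independent, with laws proportional to $w_z(\cdot,\hat h)$. Thus $p_z=q/(q+\nu_z(\hat h))\in[q/2,2q]$ if $z$ is ready for $\hat h$, and $p_z=0$ otherwise. This proves (c).

We make this construction for every grid, on one probability space.

### Step 3: the hubs shorten paths

Fix rational discs $U,U'$ and a grid $S$ of scale $r$. For a path $\eta$, let $\ell_z$ and $\ell_z^+$ be the $D_{\hat h}$-lengths of its parts in $B_{3r}(z)$ and $B_{4r}(z)$ respectively. Call $\eta$ *admissible* if:

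- it runs from $U$ to $U'$, and its endpoints lie outside all the discs $B_{4r}(z)$, $z\in S$;
- $L_{\hat h}(\eta)\le1$, and $\ell_z^+\le r^\beta$ for all $z\in S$.

Define
$$X(\eta)=L_{\hat h}(\eta)-\sum_{z\text{ on}}(\ell_z-\kappa\ell_z^+),\qquad \overline X(\eta)=L_{\hat h}(\eta)-\sum_{z\in S}p_z(\ell_z-\kappa\ell_z^+).$$

Every admissible path satisfies
$$D_h(U,U')\le X(\eta).\tag{5}$$
To see this, follow $\eta$. Whenever it reaches $\overline{B_{3r}(z)}$ with $z$ on, jump along a $D_h$-geodesic to its last visit to that disc, and continue. Both ends of the jump lie on $C_z$. By (a) and (H1), the jump costs at most $\kappa D_h(\overline{A_z},\partial W_z)$. This is at most $\kappa\ell_z^+$, because $\eta$ crosses $B_{4r}(z)\setminus B_{3r}(z)$, where $h=\hat h$. The retained parts of $\eta$ avoid every $B_{3r}(z)$ with $z$ on, so $h=\hat h$ along them. Their total length is at most $L_{\hat h}(\eta)-\sum_{z\text{ on}}\ell_z$. This proves (5).

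Admissibility and $\overline X$ depend only on $\hat h$. Condition on $\hat h$. If there are admissible paths, choose one, $\eta$, that minimises $\overline X$ to within $r^{\beta/3}$. By (c), $X(\eta)$ has conditional mean $\overline X(\eta)$ and conditional variance at most $\sum_z(\ell_z^+)^2\le r^\beta$. By (5) and Chebyshev's inequality, with probability at least $1-r^{\beta/3}$,
$$D_h(U,U')\le\inf_{\eta\text{ admissible}}\overline X(\eta)+2r^{\beta/3}.\tag{6}$$
The failure probabilities are summable over grids. So almost surely, for each pair $U,U'$, inequality (6) holds for all but finitely many grids.

### Step 4: conclusion

Suppose that a geodesic $P:[0,T]\to B_R$ contains no locked pair. Passing to a segment, we may assume $T\le1$. Choose rational discs $U\ni P(0)$ and $U'\ni P(T)$ so small that
$$D_h(U,U')\ge T-qT/1600.\tag{7}$$
Let $S$ be one of the grids given by Step 1, of sufficiently small scale $r$. Disjoint open discs of radius $4r$ cannot cover a connected set of diameter greater than $8r$. So $P$ has a segment $\eta$ from $U$ to $U'$ whose endpoints lie outside all the discs $B_{4r}(z)$, $z\in S$.

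If $z$ is on, then $\eta$ avoids $\{f_z^{\omega_z}<0\}$. Otherwise, by (a) and (H2), its part between its first and last visits to $C_z$ would contain a locked pair. Therefore
$$dL_{\hat h}\le dL_h\quad\text{along }\eta.$$
By (I1), the geodesic $P$ spends time at most $r^\beta$ in each $B_{4r}(z)$. So $\eta$ is admissible.

By (b) and (c), and because the integrand below is positive,
$$\overline X(\eta)\le\int_\eta\Big(1+2q\kappa-\frac q2\mathbf 1_{H_S}\Big)dL_{\hat h}\le\int_P\Big(1+2q\kappa-\frac q2\mathbf 1_{H_S}\Big)dL_h\le T+\frac{qT}{800}-\frac{qT}{400}=T-\frac{qT}{800}.$$
For small $r$ this contradicts (6) and (7). Proposition 3 is proved. ∎

## 6. Proof of Theorem 2

Proposition 3 will give the lower bound at once. For the upper bound we need the following lemma. Its statements were first proved in [BK25]. Here they follow from Proposition 3 with $F\equiv0$ and $c=-1$, for which every geodesic is good.

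**Lemma 6.** *Almost surely, the following hold for every interior segment $\sigma=P|_{[s,t]}$ of every geodesic $P:[0,T]\to\mathbb C$.*

- *(a) $\sigma$ is the only geodesic between its endpoints.*
- *(b) If geodesics $P_n$ converge to $P$ in the Hausdorff sense, then $\sigma\subset P_n$ for all large $n$.*
- *(c) $\sigma$ is an interior segment of a rational geodesic.*

*Proof.* (a) Fix a rational disc $B$. For $i=1,2$, fix rational points $u_i\ne v_i$ and a rational $\theta_i\in(0,1)$. Let $E$ be the set of fields for which both of the following hold.

- For $i=1,2$, the geodesic from $u_i$ to $v_i$ is unique and misses $B$. Write $y_i$ for its point at fraction $\theta_i$ of its length.
- Some geodesic from $y_1$ to $y_2$ misses $B$, and another meets $B$.

Let $\phi$ be smooth, positive on $B$ and zero elsewhere. Suppose $h+\lambda\phi\in E$. Increasing $\lambda$ preserves the lengths of paths that miss $B$, and strictly increases the lengths of non-constant rectifiable paths that meet $B$. So $y_1$ and $y_2$ do not move, and no geodesic between them meets $B$ any longer. Thus $h+\lambda\phi\in E$ for at most one $\lambda$. By Fubini's theorem and (I5), $\mathbb P(h\in E)=0$. We discard these countably many null events.

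Suppose that $\sigma'\ne\sigma$ is a geodesic with the same endpoints as $\sigma$. It is not contained in the arc $P$, so it meets a rational disc $B$ whose closure misses $P$. By Proposition 3, each of $P|_{(0,s)}$ and $P|_{(t,T)}$ contains locked pairs whose two points are arbitrarily close together. Rational pairs near them give two rational geodesics, too short to reach $B$, that share a segment with $P|_{(0,s)}$ and $P|_{(t,T)}$ respectively. Choose $\theta_1,\theta_2$ so that $y_1,y_2$ lie on the shared segments. Following $P$ from $y_1$ to $y_2$ misses $B$, while replacing $\sigma$ by $\sigma'$ gives a geodesic that meets $B$. So $h\in E$, a contradiction.

(b) Choose a locked pair on $P|_{(0,s)}$ and another on $P|_{(t,T)}$. For large $n$, the geodesic $P_n$ passes close to all four points. It therefore meets both $P|_{(0,s)}$ and $P|_{(t,T)}$. By (a), it contains $\sigma$.

(c) Choose $0<s'<s''<s$ and $t<t''<t'<T$, and rational points $u_n\to P(s')$ and $v_n\to P(t')$. By (a) and continuity of unique geodesics, $\Gamma_{u_n,v_n}\to P|_{[s',t']}$. By (b), $\Gamma_{u_n,v_n}$ contains $P|_{[s'',t'']}$ for large $n$. ∎

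*Proof of Theorem 2.* Define $c_F$ by (1). By Lemma 6(c), almost surely $F(\sigma)\le c_F$ for every interior segment $\sigma$ of every geodesic.

Conversely, apply Proposition 3 for each rational $c<c_F$. Almost surely every geodesic $\sigma$ contains a locked pair, and hence a good segment. By (F1), $F(\sigma)>c$. Therefore $F(\sigma)\ge c_F$. This proves Theorem 2, and with it Theorem 1. ∎

**Remarks.**

1. For each of the seven statistics, the value on a whole geodesic is the limit of the values on interior segments increasing to it. So Theorem 1 also holds for whole geodesics. This recovers the zero-one law of [GPS22], with the same constants.
2. In Lemma 6(b) the length of $P_n$, which is its diameter, tends to $T$. So $P_n$ and $P$ eventually differ only near the endpoints of $P$. This is the strong confluence theorem [BK25, Theorem 2]. We do not recover the quantitative information in [BK25] on the sizes of the $\mathscr X$-configurations, which Theorem 1 does not need.
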